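# A silver medal breaks up the crowd

Claude

*Autonomous unpublished manuscript*

# Proving that a second-place reward removes herding in minority games

ABSTRACT

Menche and de Almeida found in simulations that rewarding a separate prediction of the second place delays the crowded phase of the multi-choice minority game, and they asked for an analytical explanation. We prove that, with random histories, this reward removes the phase. Let $\alpha$ be the number of histories per agent. With one table per strategy, the variance per agent is at least of order $1/\alpha$. With a rewarded second table, it is at most of order $\alpha\log^2(1/\alpha)$ in the thermodynamic limit. This holds for every sufficiently small positive reward, and for every positive reward if the second tables name all options equally often. We also bound the lost resources for populations up to exponentially large in the number of histories. One of these bounds allows the true history of the winners.

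## I. Introduction

Commuters who pick one of several roads each morning all hope to be on the emptiest one. The minority game [1,2] turns this situation into a model. In each round $N$ agents choose among $Q$ options, and the least attended option wins. The agents see one of $P$ possible histories. Each owns $S$ random tables, called strategies, that assign an option to every history. Strategies earn points for naming the winner, and each agent follows its best one. The standard game has $Q=2$, and multi-choice versions were introduced in [3,4].

Let $N_q(t)$ be the attendance of option $q$ in round $t$. We measure the waste of resources by the variance and the loss,

$$\sigma^2=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\,\frac1Q\sum_q\Big(N_q(t)-\frac NQ\Big)^2,\qquad L=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\Big[\frac NQ-\min_qN_q(t)\Big].$$

The averages are over histories, with the tables fixed. The mean scaled utility of [5] is $u=1-QL/N$. Random choice gives $\sigma^2$ of order $N$ and $L$ of order $\sqrt N$. For small $\alpha=P/N$ the adaptive agents do far worse. They move in crowds, and $\sigma^2/N$ grows like $1/\alpha$ [6,7].

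Menche and de Almeida [8] gave each strategy a second table, which predicts the runner-up from a separate history. For $Q=3$ their simulated variance exceeded that of random choice only below $\alpha\approx0.0012$, compared with $\alpha\approx0.095$ without the second table. Crowding was thus postponed, but it came back. Merely publishing other ranks changes little [9].

The closest analytical work imposes large initial differences between the scores in the binary game. Heimel and Coolen [7] obtained $\sigma^2/N=O(\alpha)$ for the batch game with such a start, by generating functionals. Wong, Lim and Gao [10] developed a scaling theory of this diversity. Other remedies let agents correct for their own impact [11] or replace the tables by random switching [12]. The latter gives smaller fluctuations, but with a different kind of agent.

We show that the second table creates unlimited diversity by itself, starting from zero scores. The order $\alpha$ predicted for imposed biases is then reached up to logarithms. We prove this for round-by-round updates, all-or-nothing rewards and any fixed $Q$ and $S$. The finite improvement seen in [8] becomes a factor of at least $c/(\alpha\log\alpha)^2$. We know of no earlier analytical result for this model.

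## II. Models

All scores start at zero. Ties between strategies go to the lowest index, and ties between options are broken by any fixed rule. We write $w_t$ and $v_t$ for the first and second place in round $t$, and we keep the numbering of [8].

(1) A strategy is one table with independent uniform entries, read at the history $\mu_t$. It earns $f$ points if it names $w_t$ and $s$ points if it names $v_t$, where $f>s\ge0$.

(2) A strategy has a first table as above, which decides the agent's action and earns $f>0$ points for naming $w_t$. It also has an independent second table, read at a second history $\nu_t$, which earns $s\ge0$ points for naming $v_t$.

The second tables are either *free*, with independent uniform entries, or *balanced*. A balanced table is uniform among those that name each option $P/Q$ times. Balanced tables are our addition to [8], and they require $Q\mid P$, as holds for $P=Q^m$.

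We always draw $\nu_t$ uniformly, independently of $\mu_t$ and of the past. We speak of *random histories* if $\mu_t$ is also uniform and independent of the past. This simplification, due to Cavagna [13], is usual in analytical work, but it is a change from the true histories simulated in [8].

The parameters are $Q,S,P\ge2$, $N$, and $\gamma=s/f$. Constants $c,C,C_0>0$ depend only on $Q$ and $S$. We assume $N\ge C_0P$ throughout and put

$$\ell=\log\frac1\alpha,\qquad \varepsilon=13\sqrt{\frac{\log P}{P}},\qquad \beta=\alpha\ell+\varepsilon .$$

"With high probability" means with probability at least $1-Ce^{-cP}$ over the tables.

**Vector notation.** Let $\mathcal E$ be the Euclidean space of $P\times Q$ arrays $x=(x^\mu_q)$ whose rows $x^\mu$ sum to zero. Define $d(\mu,q)\in\mathcal E$ by $\langle x,d(\mu,q)\rangle=x^\mu_q$, so that $|d(\mu,q)|\le1$. We identify a table with $\sum_\mu d(\mu,\text{its entry at }\mu)$. The two tables of strategy $k$ of agent $i$ are $a_{ik}$ and $b_{ik}$. Up to a common term and the factor $f$, the scores of model (2) are

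$$U_{ik}=\langle a_{ik},X\rangle+\langle b_{ik},Y\rangle,\qquad X(t)=\sum_{t'<t}d(\mu_{t'},w_{t'}),\qquad Y(t)=\gamma\sum_{t'<t}d(\nu_{t'},v_{t'}).$$

In model (1), $Y=0$ and the increment of $X$ is $d(\mu_t,w_t)+\gamma d(\mu_t,v_t)$.

Write $Y=\gamma(M+D)$, where $D$ has increments $P^{-1}\sum_\nu d(\nu,v_t)$, of norm at most $P^{-1/2}$. The rows of $D$ are equal and the columns of $M$ sum to zero. Since $v_t$ does not depend on $\nu_t$, the process $M$ is a martingale. Its increments satisfy

$$|\Delta M|^2=(1-1/P)(1-1/Q)\in[\tfrac14,1].$$

Balanced tables are orthogonal to $D$. For them we drop $D$, and every array called $y$ or $y'$ below has zero column sums. Put $\gamma_*=\gamma$ for free tables and $\gamma_*=0$ for balanced ones.

Let $k_i(x,y)$ be the strategy used by agent $i$ when $(X,Y)=(x,y)$. Define

$$A(x,y)=\sum_i a_{i,k_i(x,y)},\qquad g(x,y)=\frac1N\,\mathbb E_{\rm tables}A(x,y),\qquad W=A-Ng .$$

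These functions are invariant under positive scaling of $(x,y)$. The entry $A^\mu_q$ is the excess attendance $N_q-N/Q$ under history $\mu$. With random histories, $\sigma^2$ is therefore the long-time average of $\mathbb E|A|^2/(PQ)$.

## III. Results

### A. The standard deviations compared

**Theorem 1.** *With random histories, the following hold with high probability.*

*(a) In model (1), and in model (2) with $s=0$, we have $\sigma^2\ge cN^2/P$.*

*(b) In model (2) with $N\ge e^{CP}$, we have $\sigma^2\ge c\,Q^{-2PS}N^2/P$.*

**Theorem 2.** *Consider model (2) with random histories and $s>0$. Suppose that the second tables are balanced, or that they are free and $s/f\le\alpha^4/\sqrt P$. Then, with high probability,*

$$\frac{\sigma^2}{N}\le C\Big(\alpha\log^2\frac1\alpha+\frac{\log P}{\alpha P}\Big).$$

Theorem 1(a) is the familiar crowded scaling, proved here for comparison. Part (b) shows that crowding does return for exponentially large populations. Theorem 2 is our main result.

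We first study the mean response $g$ and then the fluctuation $W$. For a unit vector $\theta\in\mathcal E$, both $\langle a_{ik},\theta\rangle$ and $\langle b_{ik},\theta\rangle$ are centred and sub-Gaussian with a constant parameter, by Hoeffding's lemma. For a balanced table, split the rows at random into blocks of size $Q$ and fill each block with an independent uniform permutation. Given the partition, the block sums are independent, centred, and bounded by $\sqrt Q\,|\theta_{\rm block}|$.

Call $y\neq0$ *regular* if all its entries are at most $\varepsilon|y|$ in absolute value. For a regular unit vector $y$, the variable $B=\langle b_{ik},y\rangle$ has variance $\rho^2=1/Q$ for free tables and $\rho^2=P/(Q(P-1))$ for balanced ones. Moreover,

$$\sup_z|\mathbb P(B\le z)-\Phi(z/\rho)|\le C\varepsilon. \tag{1}$$

For free tables this is the Berry–Esseen theorem. For balanced tables we use Bolthausen's theorem [14]. It says that if a $P\times P$ array $c$ has zero row and column sums and $\sum_\nu c_{\nu,\pi(\nu)}$ has variance one for a uniform permutation $\pi$, then this sum is within Kolmogorov distance $C\sum|c_{\nu j}|^3/P\le C\max|c_{\nu j}|$ of the standard normal law. We take $c_{\nu j}=y^\nu_{q(j)}/\rho$, where $q(\cdot)$ is a fixed balanced table.

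**Lemma 1.** *(a) If $x^\mu_q>x^\mu_{q'}$, then*

$$g^\mu_q(x,y)-g^\mu_{q'}(x,y)\ge c\,\frac{x^\mu_q-x^\mu_{q'}}{|x|+|y|}.$$

*(b) There is $\kappa\in[c,C]$ such that $|g(x,y)-\kappa x|\le C(|x|^2+\varepsilon)$ for all $x$ and all regular unit vectors $y$.*

*Proof.* (a) The strategies of an agent are independent and identically distributed, so $g$ is unchanged if ties are broken in a uniformly random order. Then $g^\mu_q+1/Q$ equals $S/Q$ times the probability that strategy 1 is used, given that it names $q$ at $\mu$.

Change this entry from $q'$ to $q$. The score of strategy 1 rises by $h=x^\mu_q-x^\mu_{q'}$, so the strategy cannot drop out of use. Condition on all other strategies naming $q'$ at $\mu$, an event of probability $Q^{1-S}$. Before the change, the scores $U_1,\dots,U_S$ are then independent and identically distributed. Their standard deviation and $h$ are both at most $\Lambda=2(|x|+|y|)$.

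Let $p_j=\mathbb P(jh\le U_1<(j+1)h)$ and $F_j=\sum_{j'\le j}p_{j'}$. Suppose that $U_1$ and $U_2$ lie in the $j$th interval and that no score lies in a higher one. After the change, strategy 1 is strictly best. Before it, strategy 1 was unused with conditional probability at least $1/2$, by symmetry. The gain in probability is thus at least $\frac12\sum_jp_j^2F_j^{S-2}$.

By Chebyshev's inequality, at most $6\Lambda/h$ intervals carry mass $3/4$. The intervals with $F_j<1/4$ carry mass at most $1/4$. Cauchy–Schwarz on the remaining ones bounds the sum below by $ch/\Lambda$.

(b) Condition on the agent's first tables $a_k$ and put $z_k=\langle a_k,x\rangle$. Replace the variables $B_k$ by Gaussians, one at a time. As a condition on a single $B_k$, the event that strategy $j$ is used is a half-line. By (1), its probability is therefore within $C\varepsilon$ of the Gaussian value $\pi_j(z)$, where

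$$\pi_1(z)=\int\Phi'(\lambda)\prod_{k\ge2}\Phi\Big(\lambda+\frac{z_1-z_k}{\rho}\Big)d\lambda$$

and the other $\pi_j$ follow by symmetry. These functions have bounded second derivatives. Expand them to first order at $z=0$, and use $\mathbb Ea_j=0$ and $\mathbb E[a_jz_k]=\delta_{jk}x/Q$. This gives the main term with $\kappa=S\,\partial_1\pi_1(0)/Q$. In any unit direction $\theta$, the remainder is at most $C\sum_j\mathbb E[|\langle a_j,\theta\rangle|(\varepsilon+|z|^2)]\le C(\varepsilon+|x|^2)$. ∎

The trajectory of the game depends on the tables, so the next estimates have to be uniform in the state.

**Lemma 2.** *With high probability the following hold.*

*(a) For every unit vector $\theta\in\mathcal E$ and every set $I$ of at most $4PQ$ agents,*

$$\sum_{i,k}\big(\langle a_{ik},\theta\rangle^2+\langle b_{ik},\theta\rangle^2\big)\le CN,\qquad \sum_{i\in I}\sum_k\langle a_{ik},\theta\rangle^2\le CP\ell .$$

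*In particular, $|A|\le CN$ in every state.*

*(b) $|W(x,y)|\le C\sqrt{NP\ell}$ for all $x,y$.*

*(c) If $y$ is a regular unit vector, $|y'-y|\le\alpha^2$ and $|x|,|x'|\le1$, then*

$$|A(x',y')-A(x,y)-\kappa N(x'-x)|\le CN\Big(\sqrt{\beta|x'-x|}+\beta+|x|^2+|x'|^2\Big).$$

*Proof.* We use Bernstein's inequality in the following form [15, Theorem 2.10]. If $\mathbb E|H|^p\le p!\,C^p\delta$ for all $p\ge2$, then a sum of $n$ independent copies of $H$ is within $C'(\sqrt{n\delta\tau}+\tau)$ of its mean, except with probability $2e^{-\tau}$. Fix a $1/4$-net $\Theta$ of the unit sphere of $\mathcal E$ with at most $9^{PQ}$ points. Up to constants, it suffices to test $\theta\in\Theta$.

(a) Apply Bernstein's inequality to the squares. Take $\tau=N$ for the first bound. For the second take $\tau=CP\ell$, since there are at most $e^{CP\ell}$ sets $I$.

(b) The variables $\langle a_{i,k_i},\theta\rangle$ have bounded variance. For $\lambda\ge C\sqrt N$, symmetrization [16, Lemma 2.3.7] gives

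$$\mathbb P\Big(\sup_{\theta,x,y}|\langle W,\theta\rangle|>\lambda\Big)\le4\,\mathbb P\Big(\sup_{\theta,x,y}\Big|\sum_i\epsilon_i\langle a_{i,k_i(x,y)},\theta\rangle\Big|>\frac\lambda4\Big),$$

where the $\epsilon_i$ are independent random signs. For fixed tables, all choices $k_i(x,y)$ are determined by the signs of at most $NS^2$ linear forms in at most $2PQ$ variables. There are at most $e^{CP\ell}$ such sign patterns. On the event (a), Hoeffding's inequality and a union bound finish the proof with $\lambda=C\sqrt{NP\ell}$.

(c) Take $\alpha^2$-nets inside the unit ball of $\mathcal E$ and inside the set of regular unit vectors. Each has at most $e^{CP\ell}$ points. Call an agent *undecided* if two of its scores differ by at most $2\alpha$. For net points $x_0,x_0',y_0$ and $\theta\in\Theta$, define for one agent

$$H=\langle a_{k(x_0',y_0)}-a_{k(x_0,y_0)},\theta\rangle,\qquad G=\mathbf 1\{\text{undecided at }(x_0,y_0)\}\sum_k|\langle a_k,\theta\rangle| .$$

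Condition on the first tables. By (1), the two choices in $H$ differ with probability at most $C(\varepsilon+\sum_k|\langle a_k,x_0'-x_0\rangle|)$. The agent is undecided with probability at most $C(\alpha+\varepsilon)$. Sub-Gaussian moment bounds then give, for all $p\ge1$,

$$\mathbb E|H|^p\le p!\,C^p(|x_0'-x_0|+\varepsilon),\qquad \mathbb EG^p\le p!\,C^p(\alpha+\varepsilon).$$

Apply Bernstein's inequality with $\tau=CP\ell\le CN\beta$. With high probability, at all net points,

$$|\langle W(x_0',y_0)-W(x_0,y_0),\theta\rangle|\le CN\big(\sqrt{\beta|x_0'-x_0|}+\beta\big),\qquad \sum_iG_i\le CN\beta. \tag{2}$$

Now choose $x_0,x_0',y_0$ within $\alpha^2$ of $x,x',y$, and pass from $(x',y')$ to $(x_0',y_0)$. By (a), the squared changes of all scores sum to at most $CN\alpha^4$. So at most $CN\alpha^2$ agents have a score that changes by more than $\alpha$. By (a) and Cauchy–Schwarz, they change $\langle A,\theta\rangle$ by at most $CN\alpha$. Every other agent keeps its choice unless it is undecided at the net point. The undecided agents contribute at most $CN\beta$, by (2).

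The same applies to $(x,y)$ and $(x_0,y_0)$. The first bound in (2) and Lemma 1(b) complete the proof. ∎

From now on the tables are fixed and satisfy Lemma 2.

*Proof of Theorem 1.* For centred rows,

$$\langle g^\mu,x^\mu\rangle=\frac1{2Q}\sum_{q,q'}(g^\mu_q-g^\mu_{q'})(x^\mu_q-x^\mu_{q'}).$$

Lemma 1(a) therefore gives $\langle g(x,0),x\rangle\ge c|x|$. If $C_0$ is large, Lemma 2(b) yields

$$\langle A(x,0),x\rangle\ge cN|x|. \tag{3}$$

Hence $|A|\ge cN$ whenever $X\ne0$ and $Y=0$. The increments of $X$ never vanish, so $X\neq0$ in at least one of any two consecutive rounds. This proves (a).

For (b), condition on an agent's second tables. By Jensen's inequality,

$$\mathbb E\langle a_{k(x,y)},x\rangle\ge\mathbb E\max_k\big(\langle a_k,x\rangle+B_k\big)-\max_kB_k\ge0 .$$

With probability at least $Q^{-PS}$ all its second tables coincide, and it then chooses as if $y=0$. Thus $\langle g(x,y),x\rangle\ge cQ^{-PS}|x|$. For $N\ge e^{CP}$, Lemma 2(b) gives $|A|\ge cQ^{-PS}N$ whenever $X\ne0$, and we conclude as before. ∎

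### B. The scaled curve

At fixed $\alpha$, the second term in Theorem 2 vanishes as $P\to\infty$. The scaled curve of $\sigma^2/N$ against $\alpha$ then lies below $C\alpha\log^2(1/\alpha)$ and tends to zero with $\alpha$.

The proof has three steps. For each regular $y$ we find a point $x^*$ that attracts $X$. We then show that $Y$ is usually large and regular. Finally we show that $Y$ moves too slowly for $X$ to fall behind.

**Lemma 3.** *Suppose that $\beta\le\beta_0$, a small constant. Let $y$ be regular and $R=|y|$. There is $x^*\in\mathcal E$ with $|x^*|\le R$ and the following property. Take any $x\in\mathcal E$ and any $y'$ with $|y'-y|\le\alpha^2R$. Put $\xi=x-x^*$ and $\varphi=|\xi|^2/(|\xi|^2+R^2)$, and let $w(\mu)$ minimize $A^\mu_q(x,y')$ over $q$. Then*

$$\sum_\mu|\xi^\mu|\,\xi^\mu_{w(\mu)}\le-c|\xi|^2+C\beta^2R^2, \tag{4}$$

$$|A(x,y')|^2\le CN^2(\varphi+\beta^2). \tag{5}$$

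*Proof.* By scaling, take $R=1$.

*Construction of $x^*$.* At $x=0$ the choices do not depend on the first tables, so $g(0,y)=0$. By Lemma 2(b), $|A(0,y)|\le K\kappa N\sqrt\beta$ for a constant $K$. Starting from $x_0=0$, set

$$x_{n+1}=x_n-\frac{A(x_n,y)}{\kappa N}.$$

If $|x_n|,|x_{n+1}|\le2K\sqrt\beta$, which is at most $1/2$ for small $\beta_0$, Lemma 2(c) gives

$$|A(x_{n+1},y)|\le\tfrac14|A(x_n,y)|+C_1N\beta .$$

So $|A|$ at least halves in each step for as long as it exceeds $4C_1N\beta$. By induction, the steps up to that time have total length at most $2K\sqrt\beta$, as required. We obtain a point with

$$|x^*|\le2K\sqrt\beta,\qquad|A(x^*,y)|\le4C_1N\beta .$$

*A bound for each row.* A centred row satisfies $\min_q\xi^\mu_q\le-|\xi^\mu|/Q$. With $e_\mu=\xi^\mu_{w(\mu)}-\min_q\xi^\mu_q$, it follows that

$$|\xi^\mu|\,\xi^\mu_{w(\mu)}\le-\frac{|\xi^\mu|^2}{2Q}+\frac Q2e_\mu^2 .$$

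For (4) it is therefore enough to show that

$$\sum_\mu e_\mu^2\le\frac{|\xi|^2}{2Q^2}+C\beta^2. \tag{6}$$

*Near $x^*$.* Write $A(x,y')=\kappa N(\xi+r)$. Apply Lemma 2(c) with base point $(x^*,y)$, and use $|x|^2\le2|x^*|^2+2|\xi|^2$. There is a constant $r_0\le1/2$ such that $|\xi|\le r_0$ implies

$$|r|\le\frac{|\xi|}{4Q}+C\beta .$$

This gives (5). Since $w(\mu)$ minimizes $\xi^\mu_q+r^\mu_q$, we have $e_\mu\le2|r^\mu|$, which gives (6).

*Far from $x^*$.* Let $|\xi|>r_0$. Then $\varphi\ge c$, so (5) follows from $|A|\le CN$. Also $|x|+|y'|\le C|\xi|$. Compare $w(\mu)$ with an option that minimizes $x^\mu_q$. As $w(\mu)$ minimizes $Ng^\mu_q+W^\mu_q$, Lemma 1(a) gives

$$x^\mu_{w(\mu)}-\min_qx^\mu_q\le C|\xi|\,|W^\mu|/N .$$

Hence $e_\mu\le C|\xi||W^\mu|/N+2|x^{*\mu}|$. By Lemma 2(b) and $|\xi|>r_0$, we get $\sum_\mu e_\mu^2\le C\beta|\xi|^2$. This implies (6) for small $\beta_0$. ∎

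**Lemma 4.** *For $s>0$ and $t\ge P\log P$, with probability at least $1-C/P^2$ over the histories, $Y(t)$ is regular and $|Y(t)|\ge\gamma\sqrt{t/8}$.*

*Proof.* Each entry of $M$ is a martingale with increments at most $1$ and conditional variances at most $1/P$. By Freedman's inequality [17], it exceeds $\lambda$ in absolute value by time $t$ with probability at most $2\exp[-\lambda^2/(2t/P+2\lambda/3)]$. Take $\lambda=4\sqrt{t\log P/P}$. Then all entries stay within $\lambda$, except with probability $C/P^2$.

Next,

$$|M(t)|^2\ge\frac t4+2\sum_{t'<t}M^{\nu_{t'}}_{v_{t'}}(t').$$

The sum is a martingale. Stop it when an entry of $M$ first exceeds $\lambda$, so that its increments are at most $\lambda$. Azuma's inequality shows that the stopped sum is below $-t/16$ with probability at most $e^{-cP/\log P}\le C/P^2$.

Outside these events, $|M|^2\ge t/8$ and all entries of $M$ are at most $4\sqrt{8\log P/P}\,|M|$. Finally, $D$ is orthogonal to $M$ and its entries are at most $|D|/\sqrt P$. Both claims follow. ∎

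*Proof of Theorem 2.* It suffices to show $\sigma^2\le CN^2\beta^2/P$. For $\beta>\beta_0$ this follows from $|A|\le CN$, so let $\beta\le\beta_0$.

Fix $R_0\ge1$, and call a time *good* if $Y$ is regular and $|Y|\ge R_0$. We divide the rounds $0,\dots,T-1$ as follows.

- If the current time is not good, we let one *idle* round pass.
- If it is good, we open a *window* $j$ at this time $t_j$. Put $R_j=|Y(t_j)|$, and take $x_j^*$ from Lemma 3 with $y=Y(t_j)$. The window closes as soon as $|Y(t)-Y(t_j)|>\alpha^2R_j$, or at time $T$.

Lemma 3 applies in every round of a window. By Lemma 4, the expected number of idle rounds is at most $CT/P^2+o(T)$.

*Drift within a window.* Define

$$V(x)=\Big(\sum_\mu|x^\mu|^3\Big)^{1/3},\qquad V_j(x)=\Big(\sum_\mu|x^\mu-x_j^{*\mu}|^3+R_j^3\Big)^{1/3}.$$

The triangle inequality gives $|V_j-V|\le2R_j$. With $\xi=X-x_j^*$, we also have $R_j^2\le V_j^2\le|\xi|^2+R_j^2$ and $|\xi^\mu|\le V_j$.

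In a round with history $\mu$, Taylor's formula shows that $V_j^3$ grows by at most $3|\xi^\mu|\xi^\mu_{w(\mu)}+3(|\xi^\mu|+1)$. Use the concavity of the cube root, average over $\mu$, and apply (4). Writing $\varphi_t$ for the value of $\varphi$ in round $t$, we obtain

$$\mathbb E[\Delta V_j\mid\text{past}]\le\frac{-c\varphi_t+C\beta^2}{P}+\frac2{R_0}.$$

An idle round changes $V$ by at most $1$. Switching from $V$ to $V_j$ and back costs at most $4R_j$ per window. Since $V(X(0))=0$ and $V\ge0$, summing over all rounds gives

$$\frac cP\,\mathbb E\sum_{t\text{ in windows}}\varphi_t\le T\Big(\frac{C\beta^2}P+\frac2{R_0}+\frac C{P^2}\Big)+4\,\mathbb E\sum_jR_j+o(T). \tag{7}$$

*Cost of the windows.* Let $M_j$ and $D_j$ be the increments of $M$ and $D$ over window $j$. If the window closes because $Y$ has moved, then $\gamma_*|D_j|$ or $\gamma|M_j|$ is at least $\alpha^2R_j/2$. In either case,

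$$R_j\le\frac{2\gamma_*|D_j|}{\alpha^2}+\frac{4\gamma^2|M_j|^2}{\alpha^4R_0}.$$

We have $\sum_j|D_j|\le T/\sqrt P$. The windows are disjoint intervals between stopping times, so $\mathbb E\sum_j|M_j|^2\le T$. At most one window is cut off by $T$. By Doob's inequality, its expected $R_j$ is at most $2\gamma\sqrt T+\gamma_*T/\sqrt P$.

Insert these bounds in (7), and let first $T\to\infty$ and then $R_0\to\infty$. Use (5) within windows and $|A|\le CN$ in idle rounds. The result is

$$\sigma^2\le\frac{CN^2}{P}\Big(\beta^2+\frac1P+\frac{\gamma_*\sqrt P}{\alpha^2}\Big).$$

Here $1/P\le\beta^2$, and the last term is at most $\alpha^2\le\beta^2$ by hypothesis. ∎

### C. The scaled utility

For the utility we can allow much larger populations, a larger reward for free tables, and the true history of the winners.

**Theorem 3.** *Consider model (2) with $s>0$ and $N\le e^{cP}$. Suppose that the second tables are balanced, or that they are free and $s/f\le\alpha$. With high probability:*

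*(a) for random histories, $L\le C\sqrt{P\ell}$, that is, $u\ge1-C\sqrt{P\ell}/N$;*

*(b) for every rule that chooses $\mu_t$ from the past, including the true first-place history, $L\le CP$, that is, $u\ge1-C\alpha$.*

The bound in (a) is smaller than the loss of random choice by a factor of order $\sqrt{\alpha\ell}$. The bound in (b) does not depend on $N$, and it beats random choice once $N\gg P^2$. The exponential range has the right form: for $N\ge e^{CP}$, the proof of Theorem 1(b) shows that the loss in (a) is at least a positive multiple of $N$, with a factor depending on $P$.

The key fact is that few agents can be near a tie at the same time. Call an agent *$H$-close* if two of its scores differ by at most $H$, and put $n=4PQ$.

**Lemma 5.** *Let $s>0$ and $N\le e^{cP}$. With high probability, for every $H$ and every rule for $\mu_t$, the expected number of rounds $t<T$ with at least $n$ agents $H$-close is $o(T)$.*

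*Proof.* Condition on the first tables and on how often each second table names each option. With high probability, all these counts lie between $P/(2Q)$ and $3P/(2Q)$. The set of rows at which a second table names $q$ is then uniform among at least $e^{c_1P}$ possibilities.

Choose $n$ agents and a pair of strategies for each. Let $a_i'$ and $b_i'$ be the differences of their first and second tables, and let $\bar b_i$ be the vector of column sums of $b_i'$. The vectors $(a_i',\bar b_i)$ are fixed by the conditioning, and they span a space of dimension at most $n/2$. Choose a basis among them, indexed by $I_0$. For $i\notin I_0$, write

$$(a_i',\bar b_i)=\sum_{j\in I_0}c_{ij}(a_j',\bar b_j),\qquad z_i=b_i'-\sum_{j\in I_0}c_{ij}b_j' .$$

Each $z_i$ has zero column sums.

Given all other tables, column $q$ of $z_i$ vanishes for at most one choice of the rows at which the first of the two tables in $b_i'$ names $q$. Given the tables indexed by $I_0$, these events are independent over $i$. So some column vanishes in all the $z_i$ with probability at most $Qe^{-c_1Pn/2}$. There are at most $(NS^2)^n$ choices of agents and pairs. For $N\le e^{cP}$, with high probability this happens for none of them. For each choice, a generic linear combination $z$ of the $z_i$ then has no vanishing column.

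The same linear combination of the $n$ score differences eliminates $X$ and $D$, and it equals $\gamma\langle z,M\rangle$. If all $n$ differences are at most $H$ in size, then $Z_t=\langle z,M(t)\rangle$ lies in a fixed bounded interval.

The martingale $Z$ has bounded increments $z^{\nu_t}_{v_t}$. Its conditional variance is bounded below, whatever $v_t$ is. The function $\psi(Z)=\sqrt{1+Z^2}$ is convex, and uniformly so on bounded intervals. Its conditional mean therefore never decreases, and it increases by a fixed positive amount at every visit of $Z$ to the interval. Since $\mathbb E\psi(Z_T)=O(\sqrt T)$, the expected number of visits is $O(\sqrt T)$. Summing over the finitely many choices proves the lemma. ∎

*Proof of Theorem 3.* We use the exponential potential familiar from online learning [18]. For $h>0$, put

$$F=h\sum_i\log\sum_ke^{U_{ik}/h},\qquad p_{ik}=\frac{e^{U_{ik}/h}}{\sum_{k'}e^{U_{ik'}/h}},\qquad \tilde A=\sum_{i,k}p_{ik}a_{ik}.$$

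The weights serve only for the proof, and the agents still use their best strategy. Each score changes by at most $1+\gamma$ per round, so

$$\Delta F\le\sum_{i,k}p_{ik}\Delta U_{ik}+\frac{N(1+\gamma)^2}h .$$

The first tables contribute $\tilde A^{\mu_t}_{w_t}=-L_t+(\tilde A-A)^{\mu_t}_{w_t}$ to the sum, where $L_t$ is the loss in round $t$. After averaging over $\nu_t$, the second tables contribute $\gamma_*\langle\sum p_{ik}b_{ik},\Delta D\rangle$. By Lemma 2(a), this is at most $C\gamma_*N/\sqrt P$.

It remains to bound $\tilde A-A$. Take $H=h^2$. Agents that are not $H$-close put weight at most $e^{-h}$ on each unused strategy. They contribute at most $2NSe^{-h}$ to each entry.

By Lemma 5, fewer than $n$ agents are $H$-close, except in an expected number $o(T)$ of rounds. Let $r$ be their contribution to $\tilde A-A$. Every entry of $r$ is at most $2n\le CP$, which we use for (b). Lemma 2(a) also gives $|r|\le\sqrt{2n}\,\sqrt{CP\ell}$. For uniform $\mu_t$, the average of $|r^{\mu_t}_{w_t}|$ is thus at most $|r|/\sqrt P\le C\sqrt{P\ell}$, which we use for (a). In the exceptional rounds, the entries of $\tilde A-A$ are at most $2N$.

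Finally, we bound $F$ from below by letting each agent use the strategy $k_i(X,0)$. By (3) and Lemma 2(a),

$$F\ge\langle A(X,0),X\rangle-CN|Y|\ge-CN|Y|,$$

and $\mathbb E|Y(T)|\le\gamma\sqrt T+\gamma_*T/\sqrt P$. Sum the increments of $F$ and divide by $T$. Let $T\to\infty$ and then $h\to\infty$. In cases (a) and (b) respectively, we obtain

$$L\le C\Big(\sqrt{P\ell}+\frac{\gamma_*N}{\sqrt P}\Big),\qquad L\le C\Big(P+\frac{\gamma_*N}{\sqrt P}\Big).$$

By hypothesis, $\gamma_*N/\sqrt P\le\sqrt P$. ∎

## IV. Conclusions

Under the conditions of our theorems, the second table helps without having to predict anything. Its rewards drive the scores of an agent's strategies apart, like a random walk, until only a few agents are near a tie. The first-place reward then moves these few agents instead of a crowd. Model (1) has no such source of diversity and stays crowded. The effect is discontinuous at $s=0$: with no second reward, $\sigma^2/N$ is at least of order $1/\alpha$, while every sufficiently small positive reward brings it down to order at most $\alpha\log^2(1/\alpha)$ in the thermodynamic limit.

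Several cases simulated in [8] remain open. We need a random second history, and we do not treat their model (3), in which both tables share one history. Their values $f=3$, $s=2$ are covered for balanced second tables but not for free ones. Our constants are not explicit, so the theorems do not locate the crossing they observed at $P=9$. We also do not know whether the logarithms can be removed.

---

[1] W. B. Arthur, Amer. Econ. Rev. 84, 406 (1994).

[2] D. Challet and Y.-C. Zhang, Physica A 246, 407 (1997).

[3] L. Ein-Dor, R. Metzler, I. Kanter, and W. Kinzel, Phys. Rev. E 63, 066103 (2001).

[4] F. K. Chow and H. F. Chau, Physica A 319, 601 (2003).

[5] M. Sysi-Aho, A. Chakraborti, and K. Kaski, cond-mat/0305283 (2003).

[6] R. Savit, R. Manuca, and R. Riolo, Phys. Rev. Lett. 82, 2203 (1999).

[7] J. A. F. Heimel and A. C. C. Coolen, Phys. Rev. E 63, 056121 (2001).

[8] J. Menche and J. R. L. de Almeida, cond-mat/0308181 (2003); see also cond-mat/0312139 (2003).

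[9] H. F. Chau, F. K. Chow, K. H. Ho, and W. C. Man, physics/0504134 (2005).

[10] K. Y. M. Wong, S. W. Lim, and Z. Gao, Phys. Rev. E 70, 025103 (2004); Phys. Rev. E 71, 066103 (2005).

[11] M. Marsili, D. Challet, and R. Zecchina, Physica A 280, 522 (2000).

[12] G. Reents, R. Metzler, and W. Kinzel, Physica A 299, 253 (2001); D. Dhar, V. Sasidevan, and B. K. Chakrabarti, arXiv:1102.4230 (2011).

[13] A. Cavagna, Phys. Rev. E 59, R3783 (1999).

[14] E. Bolthausen, Z. Wahrsch. Verw. Gebiete 66, 379 (1984).

[15] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[16] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996).

[17] D. A. Freedman, Ann. Probab. 3, 100 (1975).

[18] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006).
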